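\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=15cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Area}{Area}

\title[Convex surfaces with prescribed induced and left metrics]
{Convex surfaces with prescribed induced and left metrics in anti-de Sitter
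spacetimes: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed surface of genus at least $2$. By work of Tamburelli and of
Chen and Schlenker, the left metric of a quasifuchsian AdS spacetime and the
metric of curvature $K<-1$ induced on a past-convex Cauchy surface can be
prescribed freely on $S$, and together they determine the spacetime. We give a
direct proof. Uniqueness follows from one application of the maximum principle
to a pair of solutions. Existence follows from the continuity method, starting
at an umbilic surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

Let $S$ be a closed oriented surface of genus at least $2$, and let $\cT_S$ be
its Teichm\"uller space. A \emph{quasifuchsian AdS spacetime} is a maximal
globally hyperbolic Lorentzian $3$-manifold of curvature $-1$ whose Cauchy
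surfaces are identified with $S$ up to isotopy. Mess \cite{Mes} showed that its
holonomy is a pair of Fuchsian representations. The two corresponding points of
$\cT_S$ are its \emph{left} and \emph{right metrics}. We give a new proof of the
following statement, which is \cite[Theorem 1.1]{CS}.

\begin{theorem}\label{thm:main}
For every smooth metric $h$ of curvature $K<-1$ on $S$ and every hyperbolic
metric $h_0$ on $S$, exactly one quasifuchsian AdS spacetime has left metric
isotopic to $h_0$ and contains a past-convex spacelike surface whose induced
metric is isotopic to $h$.
\end{theorem}

Existence is due to Tamburelli \cite[Proposition 7.1]{Tam}, and uniqueness to
Chen and Schlenker. The proof in \cite{CS} is a covering argument with four
ingredients. The spacetimes containing such a surface form a manifold of the
same dimension as $\cT_S$ \cite[Lemma 3.2]{Tam}. The left metric is a proper map
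on this manifold \cite[Corollary 7.4]{Tam}. It is a local homeomorphism, by an
infinitesimal rigidity theorem. Finally its degree is one, by deformation to
constant curvature and the landslide theorem of Bonsante, Mondello and Schlenker
\cite[Theorem 1.15]{BMS}.

We assume none of these results. A surface as in the theorem has a left Gauss
map, which comes with a moving frame $F:\tilde S\to \mathrm{SU}(1,1)$. Given two
such surfaces, we apply the maximum principle to the imaginary part of a
diagonal entry of $F_1^{-1}F_2$. This proves uniqueness in half a page, with no
deformation or compactness argument. For existence we deform $h$ from $h_0/2$,
for which the surface is umbilic. The left metric enters the a priori estimates
only once, in an application of the divergence theorem which bounds the total
mean curvature.

From AdS geometry we use only the standard description of a spacetime and of its
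left metric by embedding data, recalled in Section \ref{ssc:ads}. The other
tools are classical surface theory and standard elliptic estimates.

\subsection{Background and motivations}

Theorem \ref{thm:main} is a Lorentzian, higher genus version of the Weyl
problem, and our existence proof follows the plan that Nirenberg \cite{Nir}
carried out for the sphere. Related statements are known for Fuchsian spacetimes
\cite{LS} and for flat spacetimes \cite{Smi}. More recently, Schlenker
\cite{Sch} proved the analogous theorem for hyperbolic ends when
$K\in(-1,0]$, and Prosanov, Schlenker and Smith \cite{PSS} proved that an AdS
spacetime with smooth, strongly convex, spacelike boundary is determined by its
two boundary metrics. Like \cite{CS}, these two papers obtain uniqueness from
infinitesimal rigidity.

Several ideas used below come from earlier work. Our uniqueness proof is a
finite version of the infinitesimal maximum principle of Chen and Schlenker: the
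function $q$ below plays the part of their function $\mu$, and the injectivity
of the linearization in Section \ref{ssc:open} is in substance their rigidity
statement. The inequality $\det(B_2-B_1)\leq 0$ between shape operators is the
basis of the classical proofs of the rigidity of ovaloids, see \cite{Her}. The
comparison of two immersions through a spinor-valued function appears, for
Euclidean surfaces, in \cite{KPP}. A pointwise bound on the mean curvature is
derived from an integral bound by Lu \cite{Lu}, using Heinz's interior estimate.
For that step we adapt instead an argument of Warren and Yuan
\cite[Sections 2 and 3]{WY}, which combines a Jacobi inequality with the maximum
principle in dimension two.

\subsection{Outline of the paper}

Section 2 restates the problem in terms of maps to the hyperbolic surface
$(S,h_0)$. Section 3 proves uniqueness and then existence; the two proofs are
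independent. Section 4 deduces the landslide theorem for angles in $(0,\pi)$.

\section{Preliminaries}

The metric $h_0$ is fixed from now on. Let $\cM$ be the space of smooth metrics
of curvature $K<-1$ on $S$, with the $C^\infty$ topology. For $h\in\cM$ we write
$D$ for the Levi-Civita connection, $J$ for the rotation by $\pi/2$ and $da$ for
the area form, and we set $\kappa=-1-K>0$. The identity of $TS$ is $E$. An
endomorphism $B$ is self-adjoint if and only if $\tr(JB)=0$, and in that case
\[
\det(E+JB)=\det(B+J)=1+\det B~.
\]
We call $B$ \emph{positive} if it is self-adjoint and positive definite.

\subsection{Quasifuchsian AdS spacetimes and embedding data}\label{ssc:ads}

We recall two standard facts, with the sign conventions of \cite{CS}. For the
first see \cite{Mes,BS}, and for the second see \cite[Lemma 3.16]{KS}.

\begin{enumerate}
\item A closed spacelike surface in a quasifuchsian AdS spacetime is a Cauchy
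surface. Its induced metric $h$ and its self-adjoint shape operator $B$ satisfy
the Gauss and Codazzi equations
\begin{equation}\label{eq:GC}
\det B=-1-K~,\qquad d^DB=0~.
\end{equation}
Conversely, each such pair $(h,B)$ on $S$ is realized in a unique quasifuchsian
AdS spacetime. When $K<-1$, the surface is past-convex exactly when $B$ is
positive.
\item If $K<0$, the left metric of this spacetime is isotopic to
$h((E+JB)\cdot,(E+JB)\cdot)$.
\end{enumerate}

\begin{definition}
A \emph{solution} for $h\in\cM$ is a smooth positive $B:TS\to TS$ which
satisfies \eqref{eq:GC} and for which $h((E+JB)\cdot,(E+JB)\cdot)$ is isotopic
to $h_0$.
\end{definition}

To prove Theorem \ref{thm:main}, it therefore suffices to show that every
$h\in\cM$ has exactly one solution.

\subsection{The left metric and framed maps}

\begin{definition}
A \emph{framed map} for $h$ is a pair $(\phi,U)$, where $\phi:S\to S$ is
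homotopic to the identity and $U$ is a field of orientation-preserving linear
isometries $U_x:(T_xS,h)\to(T_{\phi(x)}S,h_0)$. It determines an endomorphism
$A$ of $TS$ and a $1$-form $\beta$ by
\[
A=U^{-1}d\phi~,\qquad U^{-1}D^0_X(UY)=D_XY+\beta(X)JY~,
\]
where $D^0$ is the Levi-Civita connection of $h_0$, pulled back by $\phi$.
\end{definition}

The Levi-Civita connection of $h_0$ has no torsion, and $h_0$ has curvature
$-1$. Read through $U$, these two properties become
\begin{equation}\label{eq:structure}
d^DA+\beta\wedge JA=0~,\qquad d\beta=(K+\det A)\,da~.
\end{equation}

\begin{lemma}\label{lm:framed}
A smooth positive $B$ is a solution for $h$ if and only if there is a framed map
for $h$ with $\beta=0$ and $A=E+JB$.
\end{lemma}

\begin{proof}
Let $B$ be a solution and let $A=E+JB$, so that $\det A>0$. Choose $\phi$
isotopic to the identity with $\phi^*h_0=h(A\cdot,A\cdot)$, and set
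$U=d\phi\circ A^{-1}$. Since $d^DA=Jd^DB=0$ and $A$ is invertible, the first
equation in \eqref{eq:structure} gives $\beta=0$.

Conversely, if $\beta=0$ and $A=E+JB$, then \eqref{eq:structure} reduces to
\eqref{eq:GC}. The map $\phi$ is a local diffeomorphism homotopic to the
identity, hence a diffeomorphism isotopic to the identity, and
$\phi^*h_0=h(A\cdot,A\cdot)$.
\end{proof}

\subsection{Moving frames}\label{ssc:frames}

Identify the universal cover $(\tilde S,h_0)$ with the Poincar\'e disk $\HH^2$.
The group $\mathrm{SU}(1,1)/\{\pm1\}$ contains the deck group. It acts simply
transitively on the oriented orthonormal frames of $\HH^2$, and we identify it
with the frame bundle, using the standard frame at the origin.

Choose an oriented $h$-orthonormal frame field $(e_1,e_2)$ on $\tilde S$, and
write $De_1=\alpha\, e_2$. In this frame a tangent vector is a complex number,
$J$ is multiplication by $i$, an endomorphism is a complex-valued $1$-form, and
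$Dv=dv+i\alpha v$. For $A=E+JB$ with $B$ self-adjoint, we have
\begin{equation}\label{eq:Im}
\im\big(A(X)\,\bar v\big)=h(AX,Jv)=h\big(X,(B+J)v\big)~.
\end{equation}

Given a framed map, lift $\phi$ to a map $\tilde S\to\HH^2$ commuting with the
deck group. The frame $(Ue_1,Ue_2)$ along this map lifts to
$F:\tilde S\to\mathrm{SU}(1,1)$, unique up to sign. The Maurer--Cartan form
records the velocity of the base point of a frame and its rate of rotation:
\begin{equation}\label{eq:MC}
\Omega:=F^{-1}dF=\frac12
\begin{pmatrix} i(\alpha+\beta)& A\\ \bar A&-i(\alpha+\beta)\end{pmatrix}.
\end{equation}
For a deck transformation $\gamma$ we have
\begin{equation}\label{eq:equiv}
F(\gamma x)=\pm\,\gamma\, F(x)
\begin{pmatrix}e^{it/2}&0\\0&e^{-it/2}\end{pmatrix},
\end{equation}
where $t$ is the angle from $d\gamma(e_1(x))$ to $e_1(\gamma x)$. This angle
does not depend on the framed map. Conversely, every $F$ satisfying
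\eqref{eq:equiv} comes from a framed map.

\section{Proof of the main result}

\subsection{Global rigidity}

\begin{proposition}\label{pr:unique}
A metric $h\in\cM$ has at most one solution.
\end{proposition}

\begin{proof}
Let $B_1,B_2$ be solutions, and set
\[
N=\tfrac12(B_2-B_1)~,\qquad R=\tfrac12(B_1+B_2)+J~.
\]
Then $\det R>0$. Moreover $\det N\leq0$: otherwise $N$ would be definite, and
the positive operators $B_1$ and $B_2$ would have different determinants.

Let $F_1,F_2$ be the frames of the framed maps given by Lemma \ref{lm:framed},
with $A_j=E+JB_j$, and write
\[
G=F_1^{-1}F_2=\begin{pmatrix}u&v\\ \bar v&\bar u\end{pmatrix},
\qquad u=p+iq~,\qquad |u|^2-|v|^2=1~.
\]
By \eqref{eq:equiv}, $G(\gamma x)$ is conjugate to $\pm G(x)$ by a diagonal
matrix. Hence $|q|$ is a function on the closed surface $S$. By \eqref{eq:MC},
the first row of the identity $dG=G\Omega_2-\Omega_1G$ reads
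\[
2\,du=v\bar A_2-\bar vA_1~,\qquad 2\,(dv+i\alpha v)=uA_2-\bar uA_1~.
\]
View $v$ as a vector field on $\tilde S$. Taking the imaginary part of the first
equation with the help of \eqref{eq:Im}, and expanding the second, we get
\begin{equation}\label{eq:key}
\grad q=-Rv~,\qquad Dv=p\,JN-q\,R^{t}~,
\end{equation}
where $R^t=\frac12(B_1+B_2)-J$ is the adjoint of $R$.

Suppose that $q$ is not identically zero. After changing the sign of $F_2$ if
necessary, $q$ attains a positive maximum. At that point $v=0$, so
$\Hess q=-R\,Dv$, that is,
\[
p\,RJN=q\,RR^{t}-\Hess q~.
\]
The right-hand side is positive definite, while the left-hand side has
determinant $p^2\det R\,\det N\leq0$. This is a contradiction.

So $q\equiv0$. The first equation in \eqref{eq:key} gives $v\equiv0$, hence
$p=\pm1$, and the second gives $N=0$.
\end{proof}

\begin{remark}
The same proof applies when $B_1$ and $B_2$ are only positive semi-definite.
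Uniqueness therefore also holds for smooth past-convex surfaces with $K\leq-1$.
\end{remark}

\subsection{Compactness}

The aim of this subsection is the following statement.

\begin{proposition}\label{pr:closed}
If $h_n\to h_\infty$ in $\cM$ and $B_n$ is a solution for $h_n$, then a
subsequence of $(B_n)$ converges smoothly to a solution for $h_\infty$.
\end{proposition}

In the next lemmas, $h$ ranges over a compact subset of $\cM$, and $C$ denotes
positive constants depending only on this subset and on $h_0$. We let $B$ be a
solution for $h$ and set $H=\tr B$. Since $H\geq2\sqrt\kappa$, we have
$H\geq 1/C$. We bound $H$ from above, first on average and then pointwise.

\begin{lemma}\label{lm:L1}
If $\Lambda>0$ is a constant with $h_0\leq\Lambda^2h$, then
$\int_SH\,da\leq2\Lambda\Area(S,h)$.
\end{lemma}

\begin{proof}
For $y,z\in\HH^2$ let $Z(y,z)=-\exp_y^{-1}(z)$, the gradient at $y$ of
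$\frac12d(\cdot,z)^2$. Since $\HH^2$ is negatively curved, the covariant
derivative of $Z$ in $y$ is self-adjoint with eigenvalues at least $1$, and its
derivative in $z$ has norm at most $1$.

Take $(\phi,U)$ as in Lemma \ref{lm:framed}, lifted to $\tilde S=\HH^2$. The
vector field $Y(x)=U_x^{-1}Z(\phi(x),x)$ descends to $S$. Since $\beta=0$, the
chain rule gives
\[
DY=P(E+JB)+Q~,
\]
where $P$ is self-adjoint, $P\geq E$ and $\|Q\|\leq\Lambda$. Now $\tr(JP)=0$ and
$JPJ=-J^{-1}PJ\leq-E$. As $B$ is positive,
\[
\dv(JY)=\tr(JPJB)+\tr(JQ)\leq-H+2\Lambda~.
\]
Integrating over $S$ gives the result.
\end{proof}

The operator $HE-B$ is positive and has trace $H$. It is divergence-free by the
Codazzi equation. We use the associated elliptic operator
\[
Lf=\tr\big((HE-B)\Hess f\big)=\dv\big((HE-B)\grad f\big)~.
\]

\begin{lemma}\label{lm:jacobi}
The function $f=\log H$ satisfies $Lf\geq|df|-CH$.
\end{lemma}

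\begin{proof}
At a given point, choose an orthonormal basis of eigenvectors of $B$, with
eigenvalues $k_1,k_2$. Subscripts on $H$, $\kappa$ and $f$ denote derivatives in
this basis. By the Codazzi equation, the components $b_{ijk}$ of $DB$ are
totally symmetric, and commuting derivatives gives Simons' identity
$\Delta B=\Hess H+K(2B-HE)$. Taking the Laplacian of $2\kappa=H^2-|B|^2$, we
obtain
\begin{equation}\label{eq:simons}
LH=|DB|^2-|dH|^2+K(k_1-k_2)^2+\Delta\kappa~.
\end{equation}
Here $|DB|^2-|dH|^2=W_1+W_2$, where
\[
W_1=2b_{122}(b_{122}-b_{111})~,\qquad W_2=2b_{112}(b_{112}-b_{222})~.
\]
Put $s=Hb_{122}$. From $\kappa_1=k_2b_{111}+k_1b_{122}$ and
$H_1=b_{111}+b_{122}$ we get
\[
k_2(b_{122}-b_{111})=s-\kappa_1~,\qquad
|k_2H_1|=|\kappa_1+(k_2-k_1)b_{122}|\leq|s|+|\kappa_1|~.
\]
Therefore
\[
k_2H\Big(W_1-\frac{3k_2H_1^2}{2H}\Big)
\geq 2s(s-\kappa_1)-\frac32\big(|s|+|\kappa_1|\big)^2
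\geq\frac12\big(|s|-5|\kappa_1|\big)^2-14\kappa_1^2~.
\]
Since $k_2H\geq\kappa$, this gives $W_1\geq 3k_2H_1^2/(2H)-C$. By symmetry
$W_2\geq 3k_1H_2^2/(2H)-C$. The last two terms of \eqref{eq:simons} are at least
$-CH^2$, so
\[
Lf=\frac{LH}{H}-(k_2f_1^2+k_1f_2^2)
\geq\frac12(k_2f_1^2+k_1f_2^2)-CH
\geq\frac{\kappa}{2H}|df|^2-CH~.
\]
Finally $\frac{\kappa}{2H}|df|^2\geq|df|-\frac{H}{2\kappa}$.
\end{proof}

The next step is the one adapted from \cite{WY}.

\begin{lemma}\label{lm:sup}
We have $H\leq C$ on $S$.
\end{lemma}

\begin{proof}
Since $\int_SLf\,da=0$ and $|f|\leq CH$, Lemmas \ref{lm:jacobi} and \ref{lm:L1}
give
\begin{equation}\label{eq:W11}
\int_S\big(|f|+|df|\big)\,da\leq C\int_SH\,da\leq C~.
\end{equation}
Fix $\rho>0$ such that all the metrics considered have injectivity radius larger
than $2\rho$. Let $x\in S$ and let $r$ be the distance to $x$. Since $K<0$, on
the disk $\{r\leq2\rho\}$ we have $\Hess(r^2)\geq2E$, hence $L(r^2)\geq2H$. By
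Lemma \ref{lm:jacobi}, $L(f+Cr^2)>0$ on this disk for a suitable $C$.

For $s\in[\rho,2\rho]$, the maximum principle on $\{r\leq s\}$ now yields
\[
f(x)\leq Cs^2+\max_{r=s}f
\leq4C\rho^2+\int_{r=s}\Big(\frac{|f|}{2\pi\rho}+|df|\Big)~.
\]
The second inequality holds because $\{r=s\}$ is a circle of length at least
$2\pi\rho$, on which $f$ exceeds its mean by at most $\int_{r=s}|df|$. Averaging
over $s\in[\rho,2\rho]$ and using \eqref{eq:W11}, we find $f(x)\leq C$.
\end{proof}

Higher regularity is standard in dimension two. We use the H\"older estimate of
Morrey and Nirenberg for quasiconformal maps \cite[Section 12.1]{GT}, in the
following form. If a complex-valued $C^1$ function on the unit disk satisfies
$|w|\leq C$ and $|w_{\bar z}|\leq k|w_z|+C$ with $k<1$, then on each smaller
disk it satisfies a H\"older bound whose exponent and constant depend only on
$k$, $C$ and the radius.

\begin{proof}[Proof of Proposition \ref{pr:closed}]
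In a fixed chart $z=x_1+ix_2$, let $b_{ij}$ be the coefficients of
$h(B\cdot,\cdot)$, and put
\[
m=\tfrac12(b_{11}+b_{22})~,\qquad w=\tfrac12(b_{11}-b_{22})-ib_{12}~.
\]
The Gauss equation says that $m=(|w|^2+\kappa\det(h_{ij}))^{1/2}$. The Codazzi
equation says that $w_{\bar z}-m_z$ is a linear combination of the $b_{ij}$,
with coefficients given by the Christoffel symbols. Hence
\begin{equation}\label{eq:beltrami}
w_{\bar z}-\frac{\bar w\,w_z+w\,\overline{w_{\bar z}}}{2m}=\psi(z,w)~,
\end{equation}
where $\psi$ is a smooth function determined by $h$. By Lemma \ref{lm:sup}, $w$
is bounded and $|w|/m\leq k$ for a uniform $k<1$. So \eqref{eq:beltrami} is a
uniformly elliptic system, and it implies $|w_{\bar z}|\leq k|w_z|+C$. This
gives a uniform H\"older bound on $w$, hence on the coefficients of
\eqref{eq:beltrami}. The interior Schauder estimates for elliptic systems
\cite{DN} then bound all derivatives of $w$.

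A subsequence of $(B_n)$ thus converges smoothly to some $B_\infty\geq0$
satisfying \eqref{eq:GC} for $h_\infty$. Its determinant does not vanish, so it
is positive. The hyperbolic metrics
$h_n((E+J_nB_n)\cdot,(E+J_nB_n)\cdot)$ converge smoothly along this subsequence,
and all represent the point $h_0$ of $\cT_S$. Their limit represents the same
point, so $B_\infty$ is a solution.
\end{proof}

\subsection{Local existence}\label{ssc:open}

\begin{proposition}\label{pr:open}
The set of metrics in $\cM$ which have a solution is open.
\end{proposition}

\begin{proof}
Let $B$ be a solution for $h$, with trace $H$ and frame $F$, and fix
$\nu\in(0,1)$. For a function $q$ and a vector field $v$ on $S$, both of class
$C^{2,\nu}$, set
\[
\xi=\frac12\begin{pmatrix}iq&v\\ \bar v&-iq\end{pmatrix}.
\]
Then $F\exp\xi$ satisfies \eqref{eq:equiv}, so it defines a framed map for $h$.
Let $h'$ be a $C^{3,\nu}$ metric close to $h$, and write $h'=h(V\cdot,V\cdot)$
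with $V$ positive. Replacing $U$ by $UV$ turns this framed map into a framed map
for $h'$, whose data we call $A'$ and $\beta'$. We want to solve
\[
\Psi(h',q,v):=(\beta',\ \tr A'-2)=0~.
\]

Both $A'$ and $\beta'$ are smooth functions of the $1$-jets of $h'$, $q$ and
$v$, so they depend smoothly on $(h',q,v)$ in $C^{1,\nu}$. By the second
equation in \eqref{eq:structure}, the same is true of $d\beta'$. Thus $\Psi$ is
a smooth map with values in $\cY\times C^{1,\nu}$, where $\cY$ is the Banach
space of $1$-forms $\eta$ such that both $\eta$ and $d\eta$ are of class
$C^{1,\nu}$.

We have $\Psi(h,0,0)=0$. For $h'=h$, the first-order variation of $\Omega$ is
$d\xi+[\Omega,\xi]$. By \eqref{eq:MC}, this means
\[
\dot\beta=dq+\im(A\bar v)~,\qquad \dot A=Dv-qJA~.
\]
Identify $1$-forms with vector fields and use \eqref{eq:Im}. The differential of
$\Psi$ with respect to $(q,v)$ is then
\begin{equation}\label{eq:lin}
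(q,v)\longmapsto\big(\grad q+(B+J)v,\ \dv v+Hq\big)~.
\end{equation}
To invert it, consider the scalar operator
\[
\cP q=-\dv\big((B+J)^{-1}\grad q\big)+Hq~.
\]
It is elliptic, because $h((B+J)X,X)=h(BX,X)>0$ for $X\neq0$. Since $H>0$, it is
injective by the maximum principle. Having index zero, it is an isomorphism from
$C^{3,\nu}$ to $C^{1,\nu}$.

If $(q,v)$ lies in the kernel of \eqref{eq:lin}, then $\cP q=0$, so $q=0$ and
$v=0$. Now let $(\eta,\tau)\in\cY\times C^{1,\nu}$. The Hodge decomposition gives
$\eta=dq_0+\eta_1$, with $q_0\in C^{2,\nu}$ and $\eta_1$ coclosed. As
$d\eta_1=d\eta$ is of class $C^{1,\nu}$, the form $\eta_1$ is of class
$C^{2,\nu}$. Let $q_1\in C^{3,\nu}$ solve
\[
\cP q_1=\tau-Hq_0-\dv\big((B+J)^{-1}\eta_1\big)~.
\]
Then $q=q_0+q_1$ and $v=(B+J)^{-1}(\eta_1-\grad q_1)$ are of class $C^{2,\nu}$,
and \eqref{eq:lin} sends them to $(\eta,\tau)$. So \eqref{eq:lin} is an
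isomorphism.

By the implicit function theorem, each $h'\in\cM$ close to $h$ has a framed map
with $\beta'=0$ and $\tr A'=2$. Then $A'=E+J'B'$, where $B'$ is self-adjoint for
$h'$ and close to $B$ in $C^{1,\nu}$, hence positive. By \eqref{eq:structure},
$B'$ satisfies \eqref{eq:GC}. It therefore solves the elliptic system
\eqref{eq:beltrami} in charts, and is smooth. The framed map is smooth as well,
since its underlying map is a local isometry between smooth metrics. By Lemma
\ref{lm:framed}, $B'$ is a solution for $h'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that $\cM$ is connected. If $g$ is hyperbolic, then
$e^{2\sigma}g$ belongs to $\cM$ if and only if $e^{2\sigma}<1+\Delta_g\sigma$,
which is a convex condition on $\sigma$. So every $h\in\cM$ is joined within
$\cM$ to $g/2$, where $g$ is the hyperbolic metric conformal to $h$. The space
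of hyperbolic metrics is connected, being the continuous image under
uniformization of the convex set of all metrics.

The metric $h_0/2$ has curvature $-2$, and $B=E$ is a solution for it, since
$E+J$ multiplies lengths by $\sqrt2$. The set of metrics which have a solution
is thus non-empty. It is closed by Proposition \ref{pr:closed} and open by
Proposition \ref{pr:open}, so it is all of $\cM$. The solution is unique by
Proposition \ref{pr:unique}, and the theorem follows from Section \ref{ssc:ads}.
\end{proof}

\section{Application}

The landslide theorem \cite[Theorem 1.15]{BMS} is the starting point of the
degree computation in \cite{CS}. For the angles used there, it now follows from
the proof above.

\begin{corollary}
Let $g$ and $h_0$ be hyperbolic metrics on $S$, and let $\theta\in(0,\pi)$.
There is exactly one smooth $b:TS\to TS$, positive and Codazzi for $g$ and of
determinant $1$, such that
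\[
g(b_\theta\,\cdot,b_\theta\,\cdot)\ \text{ is isotopic to }h_0~,
\qquad\text{where }\ b_\theta=\cos(\theta/2)E+\sin(\theta/2)Jb~.
\]
\end{corollary}

\begin{proof}
The metric $h=\cos^2(\theta/2)\,g$ belongs to $\cM$ and has
$\kappa=\tan^2(\theta/2)$. The conditions on $b$ say exactly that
$B=\tan(\theta/2)\,b$ is a solution for $h$.
\end{proof}

\end{document}
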